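\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dn}{^{\downarrow}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Duality and optimal moduli for greedy renormings]{Isometrically greedy renormings: duality and optimal moduli of convexity and smoothness}
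\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of the geometry of a Banach space survives a renorming that makes a basis isometrically greedy. Every bidemocratic unconditional basis admits an equivalent norm for which the basis and its dual basis are both $1$-greedy. We characterize the pairs $(p,q)$ for which this norm can be $p$-uniformly smooth and $q$-uniformly convex. Type $p$ and cotype $q$ suffice when $p<2<q$. At the exponent $2$ a further inequality is needed, and it fails in the $2$-convexified Tsirelson space. In particular, $L_p$, $1<p<\infty$, has an equivalent norm with the same power type moduli as the usual one for which the Haar system and its dual are $1$-greedy. For conditional almost greedy bases, we compute the critical exponent of convexity of the norms with Property~(A).
\end{abstract}
\maketitle

\section{Introduction and Background}\noindent
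Let $\XX$ be a Banach space over the real or complex field $\FF$, and let $\XB=(\bm{x}_n)_{n=1}^\infty$ be a semi-normalized Schauder basis of $\XX$ (a \emph{basis}, for short) with dual basis $\XB^*$. The Thresholding Greedy Algorithm approximates a vector by keeping its $m$ largest coefficients. The basis is \emph{$C$-greedy} if the resulting error never exceeds $C$ times the error of best $m$-term approximation, and \emph{isometrically greedy} if $C=1$.

Greedy bases are exactly the unconditional democratic ones \cite{KT}. Isometrically greedy bases are exactly the suppression $1$-unconditional ones with a partial symmetry called Property~(A) \cite{AW}. Albiac and Wojtaszczyk asked whether the Haar system of $L_p$ becomes isometrically greedy under a renorming. Not every greedy basis does \cite{DOSZ}, but every bidemocratic one can be made $(1+\varepsilon)$-greedy \cite{DKOSZ}. The constant $1$ was reached by Albiac, Ansorena, Berasategui and Bern\'a.

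\begin{theorem}[{\cite[Theorems 3.4 and 4.2]{AABB}}]\label{thm:AABB}
Let $\XB$ be a bidemocratic quasi-greedy basis of $\XX$ whose fundamental function has the lower regularity property. There is an equivalent norm for which $\XB$ is isometrically bidemocratic and has Property~(A). If $\XB$ is unconditional, it can be made isometrically greedy.
\end{theorem}

Marcos and Ansorena \cite[Theorem 2.3]{MA} have since removed the regularity hypothesis. These statements say nothing about the dual basis, and Property~(A) does not pass to duals, at least in finite dimension \cite{AABCO}. Accordingly, \cite[Question 7.1]{AABB} asks whether a norm on $L_p$ and its dual norm can both make the Haar system isometrically greedy. Nor do they say whether the new norm can keep the convexity and smoothness of the old one. We strengthen Theorem~\ref{thm:AABB} in both respects.

\begin{itemize}
\item A basis and its dual can be made isometrically greedy by a single renorming if and only if the basis is unconditional and bidemocratic (Theorem~\ref{thm:dual}). This answers the question above.
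\item A greedy basis admits such a renorming with moduli of smoothness and convexity of power types $p$ and $q$ if and only if $\XX$ has type $p$ and cotype $q$, and an explicit comparison with the Euclidean norm holds whenever $p$ or $q$ equals $2$ (Theorem~\ref{thm:moduli}). This comparison holds for the Haar system, but not for every greedy basis.
\item For an almost greedy basis, the critical exponent of convexity of the norms with Property~(A) is the larger of the critical exponent of the space and the variation exponent of the greedy sums (Corollary~\ref{cor:critical}).
\end{itemize}

The last result is less complete than the second: it concerns convexity only, and does not decide whether the critical exponent is attained.

The use of functionals that are flat on their largest coordinates comes from \cite{DKOSZ,AABB}. In Section~\ref{sec:cond} we borrow from \cite{AABB} the device of enlarging the flat part one point at a time. Deriving moduli from lattice estimates is a method of Figiel (see \cite{Figiel} and \cite[Section 1.f]{LT}). Our main new tool is a self-dual strengthening of Property~(A) that survives the operations of that method.

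Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:scheme} develops the self-dual renorming scheme. Section~\ref{sec:greedy} treats the moduli of spaces with greedy bases, and Section~\ref{sec:cond} deals with conditional bases. Some questions are collected in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}\noindent
We identify finite linear combinations of $\XB$, or of $\XB^*$, with sequences in $c_{00}$, and put $\ip{x}{z}=\sum_n x(n)z(n)$. A renorming of $\XX$ amounts to an equivalent norm $N$ on $c_{00}$, and the norm it induces on the span of $\XB^*$ is $N^*(z)=\sup\{\abs{\ip{x}{z}}\colon N(x)\le1\}$. We apply the terminology for bases to norms on $c_{00}$.

The unit vectors are $e_n$, the restriction of $x$ to $A$ is $x_A$, and the nonincreasing rearrangement of $\abs{x}$ is $x\dn$. For a finite set $A$ and unimodular scalars $\varepsilon=(\varepsilon_n)$ we put $\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_ne_n$, and write $\Ind_A$ if $\varepsilon\equiv1$. The conjugate exponent of $r$ is $r'$. The symbols $\lesssim$ and $\approx$ denote estimates up to multiplicative constants.

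The \emph{fundamental function} of $N$ is
\[
\varphi(m)=\varphi_N(m)=\sup\{N(\Ind_{\varepsilon,A})\colon\abs{A}\le m\}.
\]
The sequence $\varphi(m)/m$ is nonincreasing. We call $N$ \emph{democratic} if $N(\Ind_A)\approx\varphi(\abs{A})$, \emph{bidemocratic} if $\varphi_N(m)\varphi_{N^*}(m)\lesssim m$, and \emph{isometrically bidemocratic} if this holds with constant one. Bidemocracy makes both $N$ and $N^*$ democratic. A finite set $G$ is a \emph{greedy set} of $x$ if $\abs{x(n)}\ge\abs{x(k)}$ for $n\in G$ and $k\notin G$. The norm is \emph{quasi-greedy} if $N(x_G)\lesssim N(x)$ for such sets, and \emph{almost greedy} if it is also democratic.

\begin{theorem}[{\cite[Propositions 4.1 and 4.4, Theorem 5.4]{DKKT}}]\label{thm:DKKT}
Let $\XB$ be an almost greedy basis of $\XX$. If $\XX$ has nontrivial type, then $\varphi(km)\lesssim k^\beta\varphi(m)$ for some $\beta<1$. Such an estimate implies that $\XB$ is bidemocratic. Moreover, $\XB$ is bidemocratic if and only if $\XB^*$ is almost greedy.
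\end{theorem}

A function $H$ on $c_{00}$ has \emph{Property~(A)} if $H(t\Ind_{\varepsilon,A}+g)$ depends only on $t$, $\abs{A}$ and $g$ whenever $t\ge\norm{g}_\infty$ and $A\cap\supp(g)=\emptyset$.

Let $1<p\le2\le q<\infty$. A norm $N$ is \emph{$q$-uniformly convex}, respectively \emph{$p$-uniformly smooth}, if there is $c>0$, respectively $C>0$, with
\begin{align}
\tfrac12\big(N(x+h)^q+N(x-h)^q\big)&\ge N(x)^q+cN(h)^q,\label{eq:UC}\\
\tfrac12\big(N(x+h)^p+N(x-h)^p\big)&\le N(x)^p+CN(h)^p\label{eq:US}
\end{align}
for all $x$ and $h$. These properties say that the moduli of convexity and smoothness are of power types $q$ and $p$, and they are dual to each other when $p=q'$ \cite{BCL}. They imply cotype $q$ and type $p$, respectively \cite[Theorem 1.e.16]{LT}.

A \emph{lattice norm} on $c_{00}$ satisfies $N(x)\le N(y)$ whenever $\abs{x}\le\abs{y}$. Then $N^{**}=N$. A lattice norm with Property~(A) is isometrically greedy \cite[Theorem 3.4]{AW}. It has an \emph{upper} (\emph{lower}) \emph{$r$-estimate} if $N(\sum x_i)$ is at most (at least) a constant times $(\sum N(x_i)^r)^{1/r}$ for disjointly supported vectors. It is \emph{$r$-convex} (\emph{$r$-concave}) if the same holds for arbitrary vectors with $(\sum\abs{x_i}^r)^{1/r}$ in place of $\sum x_i$. We use the following facts from \cite[Sections 1.d and 1.f]{LT}.

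\begin{enumerate}
\item[(F1)] Duality exchanges $r$-convexity with $r'$-concavity, and upper $r$-estimates with lower $r'$-estimates, keeping the constants.
\item[(F2)] If $W$ is a lattice norm and $r\ge1$, then $W^{(r)}(x)=W(\abs{x}^r)^{1/r}$ is an $r$-convex lattice norm with constant one. Every $r$-convex lattice norm is equivalent to one of this form. Upper estimates, lower estimates and concavity of exponent $a$ for $W$ correspond to those of exponent $ra$ for $W^{(r)}$, and constant one is preserved.
\item[(F3)] An upper $p$-estimate implies $r$-convexity for $1<r<p$.
\item[(F4)] Type $p$ gives an upper $p$-estimate, and cotype $q$ a lower $q$-estimate. Type $2$ gives $2$-convexity, and cotype $2$ gives $2$-concavity.
\end{enumerate}

By Theorem~\ref{thm:DKKT}, a democratic lattice norm with an upper $a$-estimate, $a>1$, is bidemocratic.

\section{A self-dual renorming scheme}\label{sec:scheme}\noindent
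The aim of this section is to isolate a class of isometrically greedy norms that is closed under duality. We do so by allowing coordinates to be averaged before they are moved.

Let $x,y\in c_{00}^+$. We call $y$ a \emph{levelling} of $x$ if there are nonempty finite sets $E,E'$ of equal cardinality, and $g\in c_{00}^+$ vanishing on $E\cup E'$, such that
\begin{equation}\label{eq:lev}
x=x_E+g,\qquad y=t\Ind_{E'}+g,\qquad t=\frac1{\abs{E}}\sum_{n\in E}x(n)\ge\norm{g}_\infty.
\end{equation}
A lattice norm $N$ is \emph{levelled} if $N(y)\le N(x)$ in this situation. Taking $x$ constant on $E$ shows that a levelled norm has Property~(A), so it is isometrically greedy. Taking $g=0$ shows that it is isometrically bidemocratic.

A set $K\subset c_{00}^+$ is \emph{stable} if it contains all restrictions and all levellings of its members.

\begin{lemma}\label{lem:flat}
Let $K$ be stable and $z\in K$. Let $y=t\Ind_D+g$, where $D\ne\emptyset$, $0\le g\le t$ and $g_D=0$. There are $s\ge0$ and $w\ge0$, with $\supp(w)\subset\supp(g)$, such that
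\[
st\abs{D}+\ip{g}{w}\ge\ip{y}{z}
\]
and $s\Ind_E+w\in K$ for every set $E$ of cardinality $\abs{D}$ disjoint from $\supp(g)$.
\end{lemma}

\begin{proof}
Among the sets $F$ with $D\subset F\subset D\cup\supp(z)$, pick one on which the average $s$ of $z$ is largest. Then $z\le s$ off $F$, and $z\ge s$ on $F\setminus D$. So $z'=s\Ind_F+z_{F^c}$ is a levelling of $z$. Since $s-z$ has zero sum on $F$,
\[
\ip{y}{z'-z}=\sum_{n\in F\setminus D}(t-y(n))(z(n)-s)\ge0.
\]
Let $w$ be the restriction of $z'$ to $\supp(g)$. Then $s\Ind_D+w$ is a restriction of $z'$, and each $s\Ind_E+w$ is a levelling of it.
\end{proof}

For a lattice norm $N$ and $1\le b<\infty$, put
\[
N^{[b]}(x)=\sup\Big\{\Big(\sum_iN(x_{B_i})^b\Big)^{1/b}\colon (B_i)\text{ pairwise disjoint}\Big\}.
\]
This lattice norm has a lower $b$-estimate with constant one. It is equivalent to $N$ if $N$ has a lower $b$-estimate.

\begin{proposition}\label{prop:ops}
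If $K$ is stable and $N_K(x)=\sup_{z\in K}\ip{\abs{x}}{z}$ is a norm, then $N_K$ is levelled. If $N$ is levelled, so are $N^*$, $N^{(r)}$ and $N^{[b]}$.
\end{proposition}

\begin{proof}
Let $x,y$ be as in \eqref{eq:lev}. Given $z\in K$, Lemma~\ref{lem:flat} with $D=E'$ yields
\[
\ip{y}{z}\le st\abs{E}+\ip{g}{w}=\ip{x}{s\Ind_E+w}\le N_K(x).
\]
So $N_K$ is levelled. Applying this to the positive part of the unit ball of $N$ shows that $N^*$ is levelled.

The average $t'$ of $x^r$ on $E$ is at least $t^r$. Hence $N(y^r)\le N(t'\Ind_{E'}+g^r)\le N(x^r)$, and $N^{(r)}$ is levelled.

Finally, let $(B_i)$ be pairwise disjoint, $D_i=B_i\cap E'$ and $g_i=g_{B_i}$. Let $\pi\colon E'\to E$ be a uniformly distributed random bijection. We claim that
\[
\EE\,N(x_{\pi(D_i)}+g_i)\ge N(y_{B_i}).
\]
This is clear if $D_i=\emptyset$. Otherwise, apply Lemma~\ref{lem:flat} to $y_{B_i}=t\Ind_{D_i}+g_i$, to the positive part of the unit ball of $N^*$, and to a norming functional of $y_{B_i}$. We get $s$ and $w$ such that
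\[
N(x_{\pi(D_i)}+g_i)\ge s\sum_{n\in\pi(D_i)}x(n)+\ip{g_i}{w}
\]
for every $\pi$. The right-hand side has mean $st\abs{D_i}+\ip{g_i}{w}\ge N(y_{B_i})$, as claimed. For each $\pi$, the vectors $x_{\pi(D_i)}+g_i$ are disjoint restrictions of $x$. Jensen's inequality now gives $N^{[b]}(x)^b\ge\sum_iN(y_{B_i})^b$.
\end{proof}

\begin{theorem}\label{thm:dual}
Let $\XB$ be a basis of $\XX$. There is a renorming of $\XX$ for which both $\XB$ and $\XB^*$ are isometrically greedy if and only if $\XB$ is unconditional and bidemocratic.

In this case, let $\sigma\approx\varphi$ be any sequence such that $\sigma(m)$ and $m/\sigma(m)$ are nondecreasing. The new norm can be chosen levelled, with fundamental function $\sigma$, and isometrically subsymmetric if $\XB$ is subsymmetric.
\end{theorem}

\begin{proof}
Necessity follows from \cite{KT} and Theorem~\ref{thm:DKKT}. For the converse, start with an equivalent lattice norm $N$. Choose $a,b,\Delta>0$ with $a\varphi_N\le\sigma\le b\varphi_N$ and $\varphi_N(m)\varphi_{N^*}(m)\le\Delta m$. For $z\in c_{00}^+$, let $z^\flat$ be the restriction of $z$ to $\{n\colon z(n)<\norm{z}_\infty\}$. Set
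\[
K=\Big\{z\in c_{00}^+\colon N^*(z^\flat)\le a,\ \ \sum_{n\in B}z(n)\le\sigma(\abs{B})\text{ for all finite }B\neq\emptyset\Big\}.
\]
If $y$ is a restriction or a levelling of $z$, then $y^\flat\le z^\flat$, and $y$ is dominated by an average of rearrangements of $z$. Hence $K$ is stable.

The set $K$ contains every $z\ge0$ with $N^*(z)\le a$. Conversely, a nonzero $z\in K$ has the form $s\Ind_A+z^\flat$ with $s\le\sigma(\abs{A})/\abs{A}$, so $N^*(z)\le b\Delta+a$. Therefore
\[
aN\le N_K\le(a+b\Delta)N.
\]
By Proposition~\ref{prop:ops}, both $N_K$ and $N_K^*$ are levelled. Since $\sigma(\abs{A})\Ind_A/\abs{A}$ belongs to $K$, we have $N_K(\Ind_A)=\sigma(\abs{A})$.

If $\XB$ is subsymmetric, we can take $N$ isometrically subsymmetric \cite[Theorem 1.2]{Ans}. Then so is $N^*$. Membership in $K$ is thus unaffected by spreading the coordinates, and $N_K$ is isometrically subsymmetric.
\end{proof}

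\begin{lemma}\label{lem:est}
Let $W$ be a democratic lattice norm with an upper $a$-estimate and a lower $b$-estimate, where $1<a<\infty$ and $a\le b\le\infty$. Then $W$ is equivalent to a levelled norm that has both estimates with constant one. If $\varphi_W(m)\approx m^\gamma$, its fundamental function can be taken equal to $m^\gamma$.
\end{lemma}

\begin{proof}
As $W$ is bidemocratic, we may assume by Theorem~\ref{thm:dual} that it is levelled. The norm $V=((W^*)^{[a']})^*$ is levelled and equivalent to $W$, and it has an upper $a$-estimate with constant one. If $b=\infty$ we are done. Otherwise, take $V^{[b]}$. By Minkowski's inequality in $\ell_{b/a}$, it inherits the upper $a$-estimate with constant one.

If $\varphi_W(m)\approx m^\gamma$, start with $\sigma(m)=m^\gamma$. The estimates force $(1-\gamma)a'\ge1$ and $\gamma b\ge1$, so neither envelope changes the fundamental function.
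\end{proof}

\section{Renorming superreflexive spaces with greedy bases}\label{sec:greedy}\noindent
We now determine which power types are compatible with isometric greediness. At the exponent $2$ the answer involves the following conditions, required for all finite sets $A\ne\emptyset$ and all $x$ supported in $A$:
\begin{align}
N(x)&\lesssim\varphi(\abs{A})\abs{A}^{-1/2}\norm{x}_2,\tag{U}\label{U}\\
N(x)&\gtrsim\varphi(\abs{A})\abs{A}^{-1/2}\norm{x}_2.\tag{L}\label{L}
\end{align}
They are invariant under renorming. A bidemocratic lattice norm satisfies \eqref{L} if and only if its dual satisfies \eqref{U}.

The next lemma belongs to Figiel's theory. We prove it in the form we need.

\begin{lemma}\label{lem:convex}
Let $N$ be a lattice norm that is $r$-convex with constant one, $1<r\le2$. Suppose that either $q>2$ and $N$ has a lower $q$-estimate with constant one, or $q=2$ and $N$ is $2$-concave with constant one. Then $N$ is $q$-uniformly convex.
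\end{lemma}

\begin{proof}
Let $N(x\pm h)\le1$ and $w=(\abs{x}^2+(r-1)\abs{h}^2)^{1/2}$. The two-point inequality (see \cite{BCL}) gives $w^r\le(\abs{x+h}^r+\abs{x-h}^r)/2$. Its complex case follows from the real one by concavity of $t\mapsto t^{r/2}$. Hence $N(w)\le1$, and it suffices to prove that $N(h)^q\lesssim N(w)^q-N(x)^q$. For $q=2$ this is $2$-concavity.

For $q>2$, put $\beta=1-\abs{x}/w$ on $\supp(w)$, and $E_t=\{\beta>t\}$. Then
\[
\abs{x}=\int_0^1w_{E_t^c}\,dt,\qquad
\sqrt{r-1}\,\abs{h}\le w\sqrt{2\beta}=\int_0^1\frac{w_{E_t}}{\sqrt{2t}}\,dt.
\]
The first identity and the lower estimate yield
\[
N(x)^q\le N(w)^q-\int_0^1N(w_{E_t})^q\,dt.
\]
Since $q'<2$, the second formula and H\"older's inequality yield $N(h)^q\lesssim\int_0^1N(w_{E_t})^q\,dt$.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $\XB$ be an unconditional basis with Property~(A). If the norm is $2$-uniformly convex, then \eqref{U} holds. If it is $2$-uniformly smooth, then \eqref{L} holds.
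\end{proposition}

\begin{proof}
Put $N(x)=(\EE\norm{\theta x}^2)^{1/2}$, where $\theta$ is a sequence of independent random scalars uniformly distributed on the unit sphere of $\FF$. This is an equivalent lattice norm. It inherits Property~(A), and \eqref{eq:UC} or \eqref{eq:US} with exponent $2$.

Assume first \eqref{eq:UC}. Let $A$ and $D$ be disjoint sets of cardinality $m$. Fix $i\in A$ and $y\in[-1,1]^A$ with $y(i)=0$. The $m+1$ vectors $y+\Ind_{(D\cup\{i\})\setminus\{k\}}$, $k\in D\cup\{i\}$, have the same norm, and their mean is $y+\frac{m}{m+1}\Ind_{D\cup\{i\}}$. Therefore
\[
N(\Ind_D+y+e_i)\le N(\Ind_D+y)+\frac{\varphi(m+1)}{m+1}\le N(\Ind_D+y)+\frac{\varphi(m)}m.
\]
The function $u\mapsto N(\Ind_D+y+ue_i)$ is even and convex, so it is $2\varphi(m)/m$-Lipschitz on $[-1/2,1/2]$. Consequently $f(y)=N(\Ind_D+y)^2$ is Lipschitz in each variable on $[-1/2,1/2]^A$, with constant $\Lambda=8\varphi(m)^2/m$.

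Let $\psi$ be $\Lambda$-Lipschitz on $[-1/2,1/2]$, let $0\le b\le1/4$, and let $u$ be uniform on $[-1/4,1/4]$. Then
\begin{multline*}
\EE\Big[\frac{\psi(u+b)+\psi(u-b)}2-\psi(u)\Big]\\
=\int_0^b\big[\psi(\tfrac14+v)-\psi(\tfrac14-b+v)+\psi(-\tfrac14-b+v)-\psi(-\tfrac14+v)\big]dv\le2\Lambda b^2.
\end{multline*}
Now let $h\in[0,1/4]^A$, let $y$ be uniform on $[-1/4,1/4]^A$, and let $\varepsilon$ consist of independent random signs. Using \eqref{eq:UC}, and then changing one coordinate at a time,
\[
cN(h)^2\le\EE f(y+\varepsilon h)-\EE f(y)\le2\Lambda\norm{h}_2^2.
\]
By homogeneity this is \eqref{U}.

Assume now \eqref{eq:US}, so that $N$ is differentiable away from $0$. We show that $N$ is levelled. Let $0\le g\le1$, and let $j\neq k$ lie outside $\supp(g)$. For $u\ge1$, the number $N(ue_j+e_k+g)$ does not depend on $j$. Hence its derivative at $u=1$ is a number $\alpha(k)$ independent of $j$. The sum $\alpha(j)+\alpha(k)$ is the derivative at $1$ of $N(u(e_j+e_k)+g)$, which does not depend on the pair. So $\alpha$ is constant.

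It follows that the gradient of $N$ at any positive vector is constant on the set where that vector attains its maximum. In the situation of \eqref{eq:lev}, convexity then gives $N(x)\ge N(t\Ind_E+g)=N(y)$. Thus $N$ is levelled. By Proposition~\ref{prop:ops}, the $2$-uniformly convex norm $N^*$ has Property~(A). It satisfies \eqref{U} by the first part, and so $N$ satisfies \eqref{L}.
\end{proof}

\begin{theorem}\label{thm:moduli}
Let $\XB$ be a greedy basis of $\XX$, and let $1<p\le2\le q<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\XX$ has an equivalent $p$-uniformly smooth and $q$-uniformly convex norm for which $\XB$ has Property~(A).
\item[(ii)] $\XX$ has an equivalent $p$-uniformly smooth and $q$-uniformly convex norm for which both $\XB$ and $\XB^*$ are isometrically greedy, isometrically bidemocratic and lattice $1$-unconditional.
\item[(iii)] $\XX$ has type $p$ and cotype $q$, condition \eqref{U} holds if $q=2$, and condition \eqref{L} holds if $p=2$.
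\end{enumerate}
If $\varphi(m)\approx m^\alpha$, the norm in \textup{(ii)} can be chosen with fundamental function $m^\alpha$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Proposition~\ref{prop:nec}. Assume (iii), and let $N$ be an equivalent lattice norm. By (F4) it has an upper $p$-estimate and a lower $q$-estimate. In particular it is bidemocratic. If $p=q=2$, then $N$ is equivalent to the $\ell_2$-norm, which satisfies (ii).

Suppose that $q>2$. Besides democracy and the two estimates, we will only use that $N$ is $2$-convex and satisfies \eqref{L} when $p=2$. Put $r=2$ if $p=2$, and pick $1<r<p$ otherwise. By (F2) and (F3), $N\approx V^{(r)}$ for a democratic lattice norm $V$ with an upper $p/r$-estimate and a lower $q/r$-estimate.

The norm $V$ is bidemocratic. If $p<2$, this is because $p/r>1$. If $p=2$, it is because \eqref{L} reads
\[
\sum_{n\in A}\abs{x(n)}\lesssim\frac{\abs{A}}{\varphi_V(\abs{A})}V(x).
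\]
Thus $V^*$ is democratic. It has an upper $u$-estimate and a lower $v$-estimate, where $u=(q/r)'\in(1,\infty)$ and $v=(p/r)'\in[u,\infty]$.

Pick $1<s<\min\{u,2\}$. Then $V^*\approx W^{(s)}$ for a democratic lattice norm $W$ with an upper $u/s$-estimate and a lower $v/s$-estimate. By Lemma~\ref{lem:est}, we may assume that $W$ is levelled and has both estimates with constant one. Set
\[
M=\big((W^{(s)})^*\big)^{(r)}.
\]
This norm is equivalent to $N$, and it is levelled by Proposition~\ref{prop:ops}. By (F1) and (F2), it is $r$-convex and $rs'$-concave, and has an upper $p$-estimate and a lower $q$-estimate, all with constant one.

Lemma~\ref{lem:convex} shows that $M$ is $q$-uniformly convex. The dual norm $M^*$ is $(rs')'$-convex. It has a lower $p'$-estimate if $p<2$, and is $2$-concave if $p=2$, again with constant one. By the same lemma $M^*$ is $p'$-uniformly convex, so $M$ is $p$-uniformly smooth.

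If $p<2=q$, then $N^*$ is democratic and $2$-convex, satisfies \eqref{L}, and has a lower $p'$-estimate. Apply the previous case to $N^*$ and take the dual of the resulting norm.

Finally, if $\varphi$ is equivalent to a power, so is $\varphi_W$, and Lemma~\ref{lem:est} makes $\varphi_W$ an exact power. Convexifications and duals of levelled norms preserve exact powers. The exponent obtained must be $\alpha$.
\end{proof}

\subsection{The Haar system in $L_p$}
The extra conditions are automatic for every power function but one.

\begin{corollary}\label{cor:power}
Let $\XB$ be a greedy basis with $\varphi(m)\approx m^\alpha$, $\alpha\ne1/2$. If $\XX$ has type $p>1$ and cotype $q<\infty$, then Theorem~\ref{thm:moduli}\textup{(ii)} holds with fundamental function $m^\alpha$.
\end{corollary}

\begin{proof}
If $q=2$, then $\alpha>1/2$. For $x$ supported in a set of size $m$, Abel summation and the Cauchy--Schwarz inequality give
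\[
\norm{x}\lesssim\sum_{k\le m}k^{\alpha-1}x\dn(k)\lesssim m^{\alpha-1/2}\norm{x}_2.
\]
This is \eqref{U}. If $p=2$, then $\alpha<1/2$, and the same argument for $\XB^*$ gives \eqref{L}.
\end{proof}

The normalized Haar system $\Ht_p$ is a greedy basis of $L_p[0,1]$ with $\varphi(m)\approx m^{1/p}$ \cite{Tem}, and its dual basis is $\Ht_{p'}$. The case $p=2$ being trivial, we obtain the following.

\begin{theorem}
For $1<p<\infty$, the space $L_p[0,1]$ has an equivalent $\min\{p,2\}$-uniformly smooth and $\max\{p,2\}$-uniformly convex norm such that $\Ht_p$ and, under the dual norm, $\Ht_{p'}$ are isometrically greedy and lattice $1$-unconditional. Their fundamental functions are $m^{1/p}$ and $m^{1/p'}$.
\end{theorem}

The type and cotype of $L_p$ show that no equivalent norm has better exponents.

\subsection{The convexified Tsirelson space}\label{sec:T}
Let $T^{(2)}$ be the $2$-convexification of Tsirelson's space. It has type $2$ and cotype $q$ for all $q>2$. Its unit vector basis is greedy with $\varphi(m)\approx\sqrt m$, and is dominated by, but not equivalent to, that of $\ell_2$ (see \cite{CS}). Hence \eqref{L} fails.

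Being $2$-convex and of finite cotype, $T^{(2)}$ has an equivalent $2$-uniformly smooth norm \cite[Theorem 1.f.1]{LT}. By Theorem~\ref{thm:moduli}, for each $p<2$ it has an equivalent $p$-uniformly smooth norm for which the basis is isometrically greedy. By Proposition~\ref{prop:nec}, no equivalent $2$-uniformly smooth norm gives the basis Property~(A). The dual space shows the same phenomenon for $2$-uniform convexity.

\section{Renorming spaces with conditional bases}\label{sec:cond}\noindent
Without unconditionality, the exponent of convexity depends on the basis as well as on the space. We say that $\XB$ has \emph{bounded greedy $q$-variation} if
\begin{equation}\label{eq:Vq}
\sum_k\norm{x_{G_k\setminus G_{k-1}}}^q\lesssim\norm{x}^q
\end{equation}
for all $x\in c_{00}$ and all greedy sets $G_0\subset G_1\subset\cdots\subset G_n$ of $x$. We write $T_tx$ for the truncation of $x$ at height $t$, which has the signs of $x$ and modulus $\min\{\abs{x},t\}$.

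\begin{proposition}\label{prop:var}
If $\XB$ has Property~(A) relative to a $q$-uniformly convex norm, then it has bounded greedy $q$-variation.
\end{proposition}

\begin{proof}
By Property~(A) and convexity, lowering all the largest coefficients of a vector by the same amount does not increase its norm. Iterating, $\norm{T_tx}\le\norm{x}$.

Let $G\subset\supp(x)$ be a nonempty greedy set of $x$, and let $t=\min_G\abs{x}$. Then $T_tx=t\Ind_{\varepsilon,G}+x_{G^c}$ for suitable signs. The vector $u=(x+T_tx)/2$ satisfies $T_tu=T_tx$, so $\norm{u}\ge\norm{T_tx}$. Applying \eqref{eq:UC} at $u$ and at $x_{G^c}$ gives
\[
\norm{x}^q-\norm{T_tx}^q\gtrsim\norm{x-T_tx}^q,\qquad
\norm{T_tx}^q-\norm{x_{G^c}}^q\gtrsim\norm{t\Ind_{\varepsilon,G}}^q.
\]
Hence $\norm{x}^q-\norm{x_{G^c}}^q\gtrsim\norm{x_G}^q$, and \eqref{eq:Vq} follows by telescoping.
\end{proof}

\begin{theorem}\label{thm:cond}
Let $\XB$ be an almost greedy basis of a $q$-uniformly convex space $\XX$, with bounded greedy $q$-variation. For every $s>q$ there is an equivalent $s$-uniformly convex norm for which $\XB$ has Property~(A).
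\end{theorem}

\begin{proof}
Write $\norm{\cdot}_*$ for the dual norm, which is $q'$-uniformly smooth. By reflexivity, $c_{00}$ is dense in $\XX^*$. By Theorem~\ref{thm:DKKT}, $\XB$ is bidemocratic and $\XB^*$ is quasi-greedy. That theorem, together with \eqref{eq:Vq} applied to indicator vectors, gives $\beta<1$ with
\begin{equation}\label{eq:indices}
k^{1/q}\varphi(m)\lesssim\varphi(km)\lesssim k^\beta\varphi(m).
\end{equation}
As in \cite[Lemma 3.1]{AABB}, put $\sigma(m)=\sum_{n\le m}\varphi(n)/n$ and $\rho(m)=\sigma(m)/m$. Then $\sigma\approx\varphi$, the sequence $\rho$ is nonincreasing, and $\sigma(m+1)-\sigma(m)\gtrsim\rho(m)$.

For each $x\in c_{00}$, fix an ordering of $\NN$ along which $\abs{x}$ is nonincreasing. Let $x^{(u,v]}$ be the restriction of $x$ to the coordinates whose rank lies in $(u,v]$. Put
\[
M_m(x)=\rho(m)\sum_{k\le m}x\dn(k),\qquad M(x)=\sup_mM_m(x).
\]
Bidemocracy and quasi-greediness give
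\begin{equation}\label{eq:basic}
\begin{gathered}
M(x)\lesssim\norm{x},\qquad\sum_{k\le m}y\dn(k)\lesssim\sigma(m)\norm{y}_*,\\
\rho(\abs{A})\norm{\Ind_{\varepsilon,A}}_*\lesssim1,\qquad\norm{y^{(u,v]}}_*\lesssim\norm{y}_*.
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 1: a symmetric norm.}
Fix $q<Q<s$ and $1<r\le2$ with $r\beta<1$. For $j\ge0$ put
\[
S_j(x)^Q=\sigma(2^j)^Q\inf\big\{2^{-jQ/r}\norm{u}_r^Q+2^{-j}\norm{v}_Q^Q\colon x=u+v\big\},
\]
and let $S^Q=\sum_jS_j^Q$. The norms of $\ell_r$ and $\ell_Q$ satisfy \eqref{eq:UC} with exponent $Q$. This inequality passes to each $S_j$, with a uniform constant, and hence to $S$. By H\"older's inequality, $M_m\lesssim S_j$ for $2^{j-1}<m\le2^j$.

Let $\lambda_i=\sigma(2^i)x\dn(2^i)$. By \eqref{eq:basic}, $\lambda_i\lesssim\norm{x^{(2^{i-1},2^i]}}$. Taking $u=x^{(0,2^j]}$ and using \eqref{eq:indices}, we get $S_j(x)\lesssim\sum_i2^{-\gamma\abs{i-j}}\lambda_i$, where $\gamma=\min\{1/r-\beta,1/q-1/Q\}>0$. So, by \eqref{eq:Vq},
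\begin{equation}\label{eq:S}
\sum_jS_j(x)^q\lesssim\norm{x}^q,\qquad M(x)\lesssim S(x)\lesssim\norm{x}.
\end{equation}

\smallskip\noindent\emph{Step 2: functions attached to a range of ranks.}
For $\mu\in\NN$ let $t_\mu(y)=\mu^{-1}\sum_{k\le\mu}y\dn(k)$, and let $R_\mu y=T_{t_\mu(y)}y$. This truncation alters fewer than $\mu$ coordinates, and $t_{\mu+1}\ge\mu t_\mu/(\mu+1)$. With \eqref{eq:basic} we get
\begin{equation}\label{eq:R}
\norm{R_\mu y}_\infty+\norm{R_\mu y-R_{\mu+1}y}_1\le2t_\mu(y)\lesssim\rho(\mu)\norm{y}_*,\quad\norm{R_\mu y}_*\lesssim\norm{y}_*.
\end{equation}
Moreover, $R_\mu(y+w)-R_\mu y-w$ has at most $2\mu$ nonzero coordinates, each of modulus at most $3\norm{w}_\infty$.

Let $1\le\mu\le\nu$ be integers. A triple $(A,y,a)$ is \emph{admissible} if $\abs{A}=\mu$, $y\in c_{00}$ and $\norm{y}_1\le a\sigma(\nu)$. For such a triple put
\[
J(x)=\kappa(\norm{y}_*+a)\rho(\mu)\sum_{n\in A}\abs{x(n)}+\Big(1-\frac\mu\nu\Big)\abs{\ip{x_{A^c}}{R_\mu y}}-\norm{y}_*^{q'}-a^{q'},
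\]
where $\kappa>0$ is a constant chosen below. Let $\Phi_{\mu,\nu}(x)$ be the supremum of $J(x)$ over all admissible triples. This function is convex and nonnegative, and it is nondecreasing in $\nu$.

Suppose that $\mu<\nu$, $j\notin A$ and $\abs{x(j)}=\norm{x}_\infty$. Replace $(\mu,A)$ by $(\mu+1,A\cup\{j\})$. Since $\rho$ is nonincreasing, the first term of $J(x)$ grows by at least
\[
\kappa(\norm{y}_*+a)(\sigma(\mu+1)-\sigma(\mu))\norm{x}_\infty.
\]
The second term drops by at most
\[
\Big(\frac{\norm{y}_1}\nu+\norm{R_\mu y-R_{\mu+1}y}_1+\norm{R_\mu y}_\infty\Big)\norm{x}_\infty\lesssim(\norm{y}_*+a)\rho(\mu)\norm{x}_\infty.
\]
We fix $\kappa$ so large that \emph{this replacement never decreases $J(x)$}.

Splitting $x$ at the ranks $\mu$ and $\nu$, and using \eqref{eq:R}, we see that the first two terms of $J(x)$ are $\lesssim(\norm{y}_*+a)b$, where $b=M_\mu(x)+\norm{x^{(\mu,\nu]}}+M_\nu(x)$. Hence
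\begin{equation}\label{eq:upper}
\Phi_{\mu,\nu}(x)\lesssim\big(M_\mu(x)+\norm{x^{(\mu,\nu]}}+M_\nu(x)\big)^q.
\end{equation}
We also have
\begin{equation}\label{eq:lower}
\Phi_{1,\nu}(x)\gtrsim\norm{x^{(0,\nu]}}^q,\qquad\nu\ge2.
\end{equation}
Indeed, let $u=x^{(0,\nu]}$, and pick $z\in c_{00}$ with $\norm{z}_*\le1$ and $\ip{u}{z}\ge\norm{u}/2$. By \eqref{eq:basic}, $\abs{\ip{u}{z}-\ip{x}{z^{(0,\nu]}}}\lesssim M_\nu(x)$. Also, $M_\nu(x)=\ip{x}{\rho(\nu)\Ind_{\varepsilon,G}}$ for some signs and some set $G$ of size $\nu$. So one of the vectors $y=z^{(0,\nu]}$ or $y=\rho(\nu)\Ind_{\varepsilon,G}$ satisfies
\[
\norm{y}_*\lesssim1,\qquad\norm{y}_1\lesssim\sigma(\nu),\qquad\abs{\ip{x}{y}}\gtrsim\norm{u}.
\]
As $R_1$ is the identity, testing with multiples of $y$ and a singleton $A$ outside $\supp(x)$ gives \eqref{eq:lower}.

\smallskip\noindent\emph{Step 3: chains.}
A \emph{chain} is a sequence $(\mu_0,\dots,\mu_n)$ in $\NN$, $n\ge0$, with $\mu_k\le\nu_k:=\lfloor\mu_{k-1}/2\rfloor$ for $1\le k\le n$. By \eqref{eq:Vq}, \eqref{eq:S} and \eqref{eq:upper}, we have $\sum_k\Phi_{\mu_k,\nu_k}(x)\lesssim\norm{x}^q$. The right-hand side of \eqref{eq:upper} involves only the $\nu$ largest coordinates of $x$, so the same argument gives
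\begin{equation}\label{eq:local}
\sum_{k\colon\nu_k\le\nu}\Phi_{\mu_k,\nu_k}(x)\lesssim\norm{x^{(0,\nu]}}^q,\qquad\nu\in\NN.
\end{equation}
For $i\ge0$ define the convex function
\[
F_i(x)=\sup_{\text{chains}}\ \sum_{k=1}^n\big(\Phi_{\mu_k,\nu_k}(x)-2^{-iq}\big).
\]
Then $0\le F_i(x)\lesssim\norm{x}^q$ uniformly in $i$, and $F_0(x)+1\gtrsim\norm{x}^q$ by \eqref{eq:lower}.

Each $F_i$ has Property~(A). To see this, let $x=t\Ind_{\varepsilon,D}+g$ and $x'=t\Ind_{\varepsilon',D'}+g$, where $t\ge\norm{g}_\infty$, $\abs{D}=\abs{D'}$, and $g$ vanishes on $D\cup D'$. Take a chain and admissible triples $(A_k,y_k,a_k)$.

For $k=1,\dots,n$ in turn, add points of $D$ to $A_k$, increasing $\mu_k$ accordingly, until $D\subset A_k$ or $\mu_k=\nu_k$. By Step~2, this does not decrease the $k$th value of $J(x)$. It can only increase $\nu_{k+1}$, so the next triple stays admissible and its value does not decrease.

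Now let $\pi$ be a permutation of $\NN$ that fixes $\supp(g)$ pointwise and maps $D$ onto $D'$. In both cases, $(\pi(A_k),y_k,a_k)$ gives at $x'$ the value that $(A_k,y_k,a_k)$ gives at $x$. Thus $F_i(x)\le F_i(x')$, and equality follows by symmetry.

\smallskip\noindent\emph{Step 4: locating a perturbation.}
Let $x$ range over a fixed bounded set. Let $\norm{h}=\delta$ be small, put $L=\log(1/\delta)$, and assume that
\begin{equation}\label{eq:smallM}
M(h)\le\delta/L^3.
\end{equation}
Pick $z\in c_{00}$ with $\norm{z}_*\le1$ and $\ip{h}{z}\ge\delta/2$. Let $I\lesssim L$ be the least integer with $2^{-I}\le\delta^2$. For $0\le i\le I$, choose a chain that attains $F_i(x)$ up to $2^{-Iq}/2$, and call its last term $m_i$. By monotonicity in $\nu$, we may assume that all these chains start with the same $\mu_0\ge\abs{\supp(z)}$. Put $m_{-1}=\mu_0$.

Compare the $i$th chain with those obtained by deleting a term $\mu_k$, $k\ge1$, or by appending the term $1$. With \eqref{eq:lower}, this gives
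\[
\Phi_{\mu_k,\nu_k}(x)\ge2^{-iq}/2\quad(k\ge1),\qquad\norm{x^{(0,\lfloor m_i/2\rfloor]}}\lesssim2^{-i}\quad\text{if }m_i\ge4.
\]
By \eqref{eq:local}, only $O(1)$ of the intervals $(\mu_k,\mu_{k-1}]$ of the $i$th chain meet $(0,m_{i-1}]$. If $m_I\ge2$, append the term $1$ to the $I$th chain, which costs at most $2^{-Iq}$. Then $(1,\mu_0]$ is covered by $O(L)$ intervals of our chains, and each chain attains its $F_i(x)$ up to $O(\delta^{2q})$.

By \eqref{eq:basic}, any part of $z$ whose ranks lie in one dyadic interval contributes $O(M(h))$ to $\ip{h}{z}$. Discard the rank $1$, and cut $(1,\mu_0]$ at the endpoints of the covering intervals. We find an interval $(u,v]$, contained in an interval $(\mu_k,\mu_{k-1}]$ of the $i$th chain for some $i\le I$, such that $\operatorname{Re}\ip{h}{z^{(u,v]}}\gtrsim\delta/L$.

Write $\mu=\mu_k$ and $\nu=\nu_k$. Choose an integer $P\ge2$ with $\log P\lesssim L$ and $P^{-1/q}+P^{\beta-1}\le\delta^{2q}$. Let $w$ be the part of $z$ with ranks in $(u,v]\cap(P\mu,\nu/P]$. The ranks discarded from $(u,v]$ lie in $O(L)$ dyadic intervals. So \eqref{eq:smallM}, \eqref{eq:indices} and \eqref{eq:basic} give
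\begin{equation}\label{eq:w}
\operatorname{Re}\ip{h}{w}\gtrsim\frac\delta L,\quad\norm{w}_*\lesssim1,\quad\norm{w}_\infty\lesssim\delta^{2q}\rho(\mu),\quad\norm{w}_1\lesssim\delta^{2q}\sigma(\nu).
\end{equation}
As $w\ne0$, we also have $1-\mu/\nu\ge1/2$.

\smallskip\noindent\emph{Step 5: the gain in convexity.}
Let $(A,y,a)$ attain $\Phi_{\mu,\nu}(x)$ up to $\delta^{2q}$. By the estimate preceding \eqref{eq:upper}, $\norm{y}_*+a\lesssim1$. Multiplying $y$ by a unimodular scalar, we may assume that $\ip{x_{A^c}}{R_\mu y}\ge0$. For $0<\tau\le1$, test $\Phi_{\mu,\nu}(x\pm h)$ with the admissible triple
\[
\big(A,\ y\pm\tau w,\ a+\norm{w}_1/\sigma(\nu)\big).
\]
We average over the two signs and compare with $J(x)$ term by term.

The first term is $\kappa$ times a product $b_\pm d_\pm$, where $d_\pm=\rho(\mu)\sum_{n\in A}\abs{(x\pm h)(n)}$. By convexity, the mean of each factor is at least its unperturbed value. Also $\abs{b_+-b_-}\lesssim\tau$ and $\abs{d_+-d_-}\le2M(h)$. Hence this term drops by at most $O(\tau M(h))$.

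In the second term, replacing $R_\mu(y\pm\tau w)$ by $R_\mu y\pm\tau w$ causes an error $O(\delta^{2q})$, by \eqref{eq:w} and the remark after \eqref{eq:R}. Moreover, $\abs{\ip{h_A}{w}}\lesssim M(h)$. So this term grows by at least $c\tau\delta/L-O(\tau M(h)+\delta^{2q})$, for some constant $c>0$.

By the $q'$-uniform smoothness of $\norm{\cdot}_*$, the last two terms drop by at most $O(\tau^{q'}+\delta^{2q})$.

Take $\tau$ to be a small constant times $(\delta/L)^{q-1}$. The other summands of the $i$th chain are convex, so for small $\delta$ we conclude that
\begin{equation}\label{eq:gain}
\tfrac12\big(F_i(x+h)+F_i(x-h)\big)-F_i(x)\gtrsim(\delta/L)^q.
\end{equation}

Now set $H=S^Q+\sum_{i\ge0}(i+1)^{-2}F_i$. This function is convex, is invariant under unimodular scalars, and has Property~(A). It is bounded on bounded sets, hence Lipschitz on them, and $\{H\le1\}$ is a bounded neighborhood of $0$. The gauge $N$ of this set is therefore an equivalent norm with Property~(A).

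Use \eqref{eq:gain} if \eqref{eq:smallM} holds, and Step~1 otherwise. Since $q<Q<s$, we obtain
\[
\tfrac12\big(H(x+h)+H(x-h)\big)-H(x)\gtrsim\norm{h}^s
\]
for bounded $x$ and small $h$. By convexity, this extends to bounded $h$. Thus $N(x\pm h)\le1$ implies $1-H(x)\gtrsim\norm{h}^s$. As $H$ is Lipschitz on bounded sets, it follows that $1-N(x)\gtrsim N(h)^s$.
\end{proof}

Let $q(\XX)$ be the infimum of those $q\ge2$ for which $\XX$ has an equivalent $q$-uniformly convex norm. Let $v(\XB)$ be the infimum of those $q\ge1$ for which \eqref{eq:Vq} holds. Both properties persist when $q$ increases, so Proposition~\ref{prop:var} and Theorem~\ref{thm:cond} yield the following.

\begin{corollary}\label{cor:critical}
Let $\XB$ be an almost greedy basis of $\XX$. The infimum of those $q$ for which $\XB$ has Property~(A) relative to an equivalent $q$-uniformly convex norm equals $\max\{q(\XX),v(\XB)\}$.
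\end{corollary}

\begin{remark}
The exponent $v(\XB)$ cannot be omitted, even in Hilbert space. Let $\abs{A}\le m$, and let $D_j$ be the set where $2^{-j-1}<\abs{x}/\norm{x}_\infty\le2^{-j}$. For a bidemocratic basis, $\norm{x_{A\cap D_j}}\lesssim\norm{x_{D_j}}$. The coordinates in $A$ of modulus below $\norm{x}_\infty/m$ contribute $O(\norm{x})$. So \eqref{eq:Vq} and H\"older's inequality give $\norm{x_A}\lesssim\log^{1/q'}(1+m)\norm{x}$.

For each $\alpha<1$, the space $\ell_2$ has an almost greedy basis whose projections onto $m$ coordinates can have norm $\gtrsim\log^\alpha(1+m)$ \cite{GW}. Such a basis has $v(\XB)\ge1/(1-\alpha)$. In particular, Theorem~\ref{thm:moduli} does not extend to almost greedy bases.
\end{remark}

\section{Open problems}\label{sec:open}\noindent
For greedy bases the attainable power types are now known. For conditional bases two issues remain. The dual of $T^{(2)}$ shows that one cannot take $s=q$ in Theorem~\ref{thm:cond} when $q=2$. When $q>2$, Theorem~\ref{thm:moduli} allows it for unconditional bases.

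\begin{question}
Does Theorem~\ref{thm:cond} hold with $s=q$ whenever $q>2$?
\end{question}

The functions in Section~\ref{sec:cond} are suprema, and our argument gives no information on their smoothness.

\begin{question}
What is the critical exponent of smoothness of the norms that give Property~(A) to a conditional almost greedy basis?
\end{question}

\end{document}
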